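\documentclass{amsart}

\usepackage[a4paper,left=1in,right=1in,top=1.4in,bottom=1.4in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Division in overconvergent distribution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a saturated $p$-valued group and $D^\dagger(G,K)$ its algebra of overconvergent distributions. Lahiri, Sorensen and Strauch proved that $D^\dagger(G,K)$ is a nuclear Fr\'echet algebra, and that it is Fr\'echet-Stein for certain equi-$p$-valued groups. We give a short proof of both theorems which uses neither dagger spaces nor graded rings. The Noetherian property and the flatness of the transition maps come from a single division lemma. The proof shows that $D^\dagger(G,K)$ is Fr\'echet-Stein for every saturated group, as those authors expected.
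\end{abstract}

\maketitle

\section{Introduction}

Finiteness conditions on locally analytic representations are formulated in terms of distribution algebras. Schneider and Teitelbaum showed in \cite{ST03} that the locally analytic distributions on a compact $p$-adic Lie group form a \emph{Fr\'echet-Stein} algebra, that is, an inverse limit of a sequence of Noetherian Banach algebras along flat maps with dense image. This is the reason why admissible representations form an abelian category. In \cite{LSS23}, Lahiri, Sorensen and Strauch studied the same property for the dual of the space of overconvergent functions. The purpose of this paper is to prove their main results by a direct argument.

Here is the setting. Let $K/\Q_p$ be a finite extension, and let $(G,\omega)$ be a $p$-valued pro-$p$-group of finite rank $d$, as in \cite{Sch11}. We assume throughout that it is \emph{saturated}: every $g$ with $\omega(g)>\frac{p}{p-1}$ is a $p$-th power. The values of $\omega$ need not be rational. Fix any ordered basis $(g_1,\ldots,g_d)$, and identify $\Z_p^d$ with $G$ through
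$$
\psi(x)=g_1^{x_1}\cdots g_d^{x_d}.
$$
A function $G\to K$ is \emph{overconvergent} if it is given by a power series in $x$ which converges on a polydisc of radius $>1$. The space $\CC^\dagger(G,K)$ of these functions has the locally convex inductive limit topology, and $D^\dagger(G,K)$ is its strong dual. The product is convolution, whose existence will be part of the proof.

The first result is \cite[Thm.~1.1]{LSS23}.

\begin{thm}\label{one}
$D^\dagger(G,K)$ is a nuclear Fr\'echet algebra: it is the inverse limit of a sequence of $K$-Banach algebras whose transition maps are compact.
\end{thm}

For the second, put $\theta=p^{-1/(p-1)}$, and let $D_s(G,K)$, for $\frac1p\leq s<1$, be the Banach algebras of \cite[Sect.~4]{ST03}. Their definition is recalled in Section \ref{relation}.

\begin{thm}\label{two}
Let $(G,\omega)$ be a saturated group.
\begin{itemize}
\item[(1)] If $\omega(g_1)=\cdots=\omega(g_d)=\omega_0$, there is an isomorphism of topological $K$-algebras
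$$
D^\dagger(G,K)\iso{\varprojlim}_{s<\theta^{1/\omega_0}}D_s(G,K).
$$
\item[(2)] With no condition on the $\omega(g_i)$, the algebra $D^\dagger(G,K)$ is left and right Fr\'echet-Stein.
\end{itemize}
\end{thm}

This contains \cite[Thm.~1.2]{LSS23}, where the $\omega(g_i)$ are assumed to have a common value $\omega_0$ with $2\omega_0>\frac{p}{p-1}$. The general case of (2) is stated as an expectation in the introduction of \cite{LSS23}, and we know of no earlier proof.

The argument in \cite{LSS23} constructs a dagger group and a sequence of affinoid groups around it. It then compares their distribution algebras with the $D_s(G,K)$, and finally appeals to \cite[Thm.~4.5, Thm.~4.9]{ST03} for the Noetherian property and for flatness. Those two theorems rest on the theory of filtered and graded rings, and flatness is obtained there by passing through an auxiliary algebra.

We work with power series throughout. The Amice transform identifies $D^\dagger(G,K)$ with the series converging on the open polydisc of radius $\theta$ (Section \ref{amice}). One estimate on the group law then gives Theorem \ref{one} and Theorem \ref{two}(1) (Section \ref{frechet}). Up to this point we are shortening the argument of \cite{LSS23} by removing its geometric constructions. The new part is Section \ref{stein}, which replaces the two theorems of \cite{ST03}. We show that convolution with a monomial whose exponents are highly divisible by $p$ is close to ordinary multiplication. This allows long division in a left ideal, and the division can be arranged to control two norms at once. The first norm gives the Noetherian property and the second gives flatness.

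Several of the ideas are borrowed. Lemma \ref{mahler} is classical; see \cite{Ami64} and \cite[Sect.~8.1]{LSS23}. Lemma \ref{law} follows the method of \cite[Prop.~29.2]{Sch11} and slightly sharpens the bound in \cite[Sect.~6.1]{LSS23}. Formula (\ref{star}) is modeled on the star product on the dual of a Lie algebra \cite{Gut83}. High $p$-power exponents also underlie Berthelot's partial divided powers, which Emerton applies to distribution algebras in \cite[Sect.~5]{Em17}. Division in commutative Tate algebras is developed in \cite{CVV19}. The \'ecart is due to Mora \cite{Mor82} and was applied to overconvergence in \cite{CVV22}. Generators with degree bounds, in the spirit of Lemma \ref{division}, appear in \cite{Ful69}.

\section{Notation}

\subsection{Power series}

We normalize the valuation of $K$ by $v(p)=1$ and put $\kappa=\frac{1}{p-1}$, so that $\theta=p^{-\kappa}$. For $\alpha\in\N_0^n$ we use the multi-index symbols $|\alpha|$, $\alpha!$, $X^\alpha$ and $\binom{x}{\alpha}$. Inequalities between vectors are meant in every coordinate, and a scalar added to or compared with a vector stands for the constant vector. Legendre's formula for $v(n!)$ gives
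\begin{equation}\label{leg}
v(\alpha!)\leq\kappa(|\alpha|-1)\quad\text{for }\alpha\neq0,\qquad v(\alpha!)=\kappa|\alpha|-o(|\alpha|).
\end{equation}

For $w\in\R^n$, let $K\langle X\rangle_w$ be the ring of series $f=\sum c_\alpha X^\alpha$ over $K$ with $v(c_\alpha)+w\cdot\alpha\to\infty$. It is the completion of $K[X]$ for the multiplicative norm $p^{-v_w}$, where
$$
v_w(f)={\min}_\alpha\{v(c_\alpha)+w\cdot\alpha\}.
$$
We need two families of these rings. For $\sigma\geq0$, the elements of $B_\sigma=K\langle x\rangle_{-\sigma}$ are determined by their values on $\Z_p^n$, and we regard them as functions there. Taking $n=d$ we have $\CC^\dagger(G,K)=\varinjlim_{\sigma>0}B_\sigma$. In $2d$ variables $(x,y)$ we write $B_{\sigma,\sigma}$, and still denote the valuation by $v_{-\sigma}$. For $w>0$, the spaces $A_w=K\langle T_1,\ldots,T_d\rangle_w$ will hold the distributions. They contain $\Z_p[\![T]\!]$.

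\subsection{The results we quote}

Put $b_i=g_i-1$ and $\bb^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$ in $\Z_p[\![G]\!]$, and let $\eps_i=\omega(g_i)-\kappa$. Besides Mahler's theorem and Dickson's lemma, we use the following facts. The first two are due to Lazard \cite{Laz65}.

\begin{itemize}
\item[(a)] Each element of $\Z_p[\![G]\!]$ is uniquely a series $\sum c_\alpha\bb^\alpha$ with $c_\alpha\in\Z_p$, and $\psi(x)=\sum\binom{x}{\alpha}\bb^\alpha$. The function $\tilde\omega(\sum c_\alpha\bb^\alpha)=\min_\alpha\{v(c_\alpha)+\sum_i\alpha_i\omega(g_i)\}$ satisfies $\tilde\omega(\lambda\mu)\geq\tilde\omega(\lambda)+\tilde\omega(\mu)$. See \cite[Sect.~28]{Sch11}.
\item[(b)] Since $G$ is saturated, $0<\eps_i\leq1$ for all $i$. See \cite[Prop.~26.11]{Sch11}.
\item[(c)] The strong dual of the inductive limit of a sequence of Banach spaces along injective compact maps is the inverse limit of their Banach duals. See \cite[Prop.~16.10]{Sch02}.
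\item[(d)] If $A$ is a left Noetherian $K$-Banach algebra, every left submodule of $A^r$ is closed. See \cite[Prop.~2.1]{ST03}.
\end{itemize}
As in \cite[Sect.~2]{ST03}, the product of a Banach algebra is only required to be continuous. The norm can then be replaced by an equivalent submultiplicative one.

\section{The Amice transform}\label{amice}

\begin{lem}\label{mahler}
Let $\sigma\geq0$. A continuous function $f=\sum m_\alpha\binom{x}{\alpha}$ on $\Z_p^n$ belongs to $B_\sigma$ if and only if $v(m_\alpha/\alpha!)-\sigma\cdot\alpha\to\infty$. In that case the series converges in $B_\sigma$, and
$$
v_{-\sigma}(f)={\min}_\alpha\{v(m_\alpha/\alpha!)-\sigma\cdot\alpha\}.
$$
\end{lem}

\begin{proof}
Consider the linear automorphism $x^\alpha\mapsto\alpha!\binom{x}{\alpha}$ of $K[x]$. Both it and its inverse send $x^\alpha$ to a $\Z$-linear combination of the $x^\beta$ with $\beta\leq\alpha$, so neither decreases $v_{-\sigma}$. It therefore extends to an isometric automorphism of $B_\sigma$. The resulting expansions converge uniformly on $\Z_p^n$, so they are the Mahler expansions.
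\end{proof}

\begin{prop}\label{transform}
The map $\lambda\mapsto\sum_\alpha\lambda\big(\binom{x}{\alpha}\big)T^\alpha$ is an isomorphism of locally convex spaces
$$
D^\dagger(G,K)\iso{\varprojlim}_{w>\kappa}A_w.
$$
It sends the Dirac distribution at $\psi(x)$ to $(1+T)^x$, and $\bb^\alpha$ to $T^\alpha$. In particular $K[G]$ is dense in $D^\dagger(G,K)$.
\end{prop}

\begin{proof}
For $\sigma>\tau>0$ the inclusion $B_\sigma\to B_\tau$ is the limit, in operator norm, of its truncations by degree, which have finite rank. Hence it is compact, and so is its transpose. By (c), $D^\dagger(G,K)=\varprojlim_{\sigma>0}B_\sigma'$.

By Lemma \ref{mahler}, the transform identifies $B_\sigma'$ with the space of series $\sum\lambda_\alpha T^\alpha$ for which
$$
{\inf}_\alpha\{v(\lambda_\alpha)+v(\alpha!)+\sigma\cdot\alpha\}>-\infty,
$$
and this infimum is the valuation of the dual norm. So (\ref{leg}) gives continuous inclusions $A_w\subset B_\sigma'\subset A_{w'}$ whenever $0<w<\kappa+\sigma<w'$. The two inverse limits therefore agree. The last assertions follow from the binomial theorem and the density of $K[T]$ in every $A_w$.
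\end{proof}

From now on we identify a distribution with its transform. Juxtaposition denotes the commutative product of power series, and $*$ will denote convolution.

\section{Fr\'echet algebras}\label{frechet}

\subsection{An estimate for the group law}

Define a continuous map $R=(R_1,\ldots,R_d):\Z_p^{2d}\to\Z_p^d$ by
$$
\psi(x)\psi(y)=\psi(x+y+R(x,y)).
$$
It vanishes when $x=0$ or $y=0$.

\begin{lem}\label{law}
Let $0<t<1$ and $\sigma=t\eps$. Then $R_i\in B_{\sigma,\sigma}$ and $v_{-\sigma}(R_i)\geq-\sigma_i+t\kappa$.
\end{lem}

\begin{proof}
Let $c_{\alpha\beta}\in\Z_p$ be the coefficient of $b_i$ in the expansion of $\bb^\alpha\bb^\beta$. For $x,y\in\N_0^d$, compare the coefficients of $b_i$ in the finite identity $\psi(x)\psi(y)=\sum\binom{x}{\alpha}\binom{y}{\beta}\bb^\alpha\bb^\beta$. The terms with $\alpha=0$ or $\beta=0$ contribute $x_i+y_i$, so the Mahler expansion of $R_i$ is
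$$
R_i(x,y)=\sum_{\alpha\neq0,\ \beta\neq0}c_{\alpha\beta}\binom{x}{\alpha}\binom{y}{\beta}.
$$
By (a) we have $v(c_{\alpha\beta})+\eps_i+\kappa\geq(\eps+\kappa)\cdot(\alpha+\beta)$. For a nonzero term of the sum, (\ref{leg}) then shows that the integer $\nu=v(c_{\alpha\beta})-v(\alpha!\beta!)$ satisfies
$$
\nu\geq\eps\cdot(\alpha+\beta)-\eps_i+\kappa.
$$
As $t<1$, it follows that $\nu-\sigma\cdot(\alpha+\beta)\to\infty$. Moreover the right side exceeds $-1$ by (b), so $\nu\geq0$. Therefore
$$
\nu\geq t\nu\geq\sigma\cdot(\alpha+\beta)-\sigma_i+t\kappa,
$$
and Lemma \ref{mahler} concludes the proof.
\end{proof}

\subsection{Convolution}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\sigma=t\eps$ with $0<t<1$, and $F=x+y+R(x,y)$. Lemma \ref{law} gives $v_{-\sigma}(F_i)\geq-\sigma_i$. So the substitution $f\mapsto f\circ F$, which produces the function $(g,h)\mapsto f(gh)$, maps $B_\sigma$ to $B_{\sigma,\sigma}$ without increasing norms. For $\lambda,\mu\in B_\sigma'$, the form $\lambda\otimes\mu:x^\alpha y^\beta\mapsto\lambda(x^\alpha)\mu(x^\beta)$ on $B_{\sigma,\sigma}$ has norm at most $\|\lambda\|\|\mu\|$. Hence the convolution
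$$
(\lambda*\mu)(f)=(\lambda\otimes\mu)(f\circ F)
$$
is defined and satisfies $\|\lambda*\mu\|\leq\|\lambda\|\|\mu\|$. It is associative and unital because the group law is, and it extends the product of $K[G]$. Thus the $B_{t\eps}'$ are Banach algebras, and the transition maps between them are homomorphisms. We saw in the proof of Proposition \ref{transform} that these maps are compact, and that the inverse limit for $t\to0$ is $D^\dagger(G,K)$.
\end{proof}

\subsection{The relation to \cite{ST03}}\label{relation}

The Banach algebra $D_s(G,K)$ consists of the series $\sum\lambda_\alpha\bb^\alpha$ with $|\lambda_\alpha|s^{\sum_i\alpha_i\omega(g_i)}\to0$, normed by the maximum of these numbers. Its product is the continuous extension of that of $K[G]$.

\begin{proof}[Proof of Theorem \ref{two}(1)]
The map $\bb^\alpha\mapsto T^\alpha$ identifies the Banach space $D_s(G,K)$ with $A_w$, where $w$ is the constant vector with $p^{-w}=s^{\omega_0}$. As $s$ runs through $[\frac1p,\theta^{1/\omega_0})$, this constant runs through $(\kappa,\omega_0]$. So Proposition \ref{transform} gives the desired isomorphism of locally convex spaces. It is the identity on the dense subalgebra $K[G]$, and both products are continuous, so it is multiplicative.
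\end{proof}

\section{The Fr\'echet-Stein property}\label{stein}

\subsection{A formula for convolution}

\begin{defn}
A vector $w\in\Q^d$ is \emph{good} if there is a $t\in(0,1)$ such that, with $\sigma=t\eps$,
$$
\max\{0,\sigma_i-t\kappa\}<w_i-\kappa<\sigma_i\qquad\text{for all }i.
$$
\end{defn}

For every $t$ there is such a $w$, and it satisfies $\kappa<w<\kappa+t$. Hence there is a decreasing sequence of good vectors tending to $\kappa$.

\begin{prop}\label{product}
Let $w$ be good.
\begin{itemize}
\item[(1)] Convolution extends continuously to $A_w$ and makes it a Banach algebra.
\item[(2)] Let $q$ be a sufficiently large power of $p$. Then for all $h\in A_w$ and all monomials $m=cT^\gamma$ with $c\in K$ and $\gamma\in q\N_0^d$,
$$
v_w(m*h-mh)\geq v_w(m)+v_w(h)+1.
$$
The same holds with $h*m$ in place of $m*h$.
\end{itemize}
\end{prop}

\begin{proof}
Take the Mahler expansion of each $\Z_p$-valued function $\binom{R(x,y)}{k}$, where $k\in\N_0^d$. This defines series $P_{\alpha\beta}\in\Z_p[\![T]\!]$ with
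$$
(1+T)^{R(x,y)}=\sum_k\binom{R(x,y)}{k}T^k=\sum_{\alpha,\beta}P_{\alpha\beta}\binom{x}{\alpha}\binom{y}{\beta}.
$$
Since $R$ vanishes when $x=0$ or $y=0$, we have $P_{00}=1$ and $P_{\alpha0}=P_{0\alpha}=0$ for $\alpha\neq0$.

Let $\sigma$ be as in the definition of a good vector. By Lemma \ref{law}, $v_{-\sigma}(R_i-j)\geq\kappa-w_i$ for every integer $j$. Together with $v(k!)\leq\kappa|k|$, this gives $v_{-\sigma}\big(\binom{R}{k}\big)\geq-w\cdot k$. Applying Lemma \ref{mahler} for each $k$ we obtain $v_w(P_{\alpha\beta})\geq v(\alpha!\beta!)+\sigma\cdot(\alpha+\beta)$. As $w<\kappa+\sigma$, it follows from (\ref{leg}) that
\begin{equation}\label{eta}
\eta_{\alpha\beta}:=v_w(P_{\alpha\beta})-w\cdot(\alpha+\beta)\longrightarrow\infty\qquad\text{as }|\alpha|+|\beta|\to\infty.
\end{equation}

Now consider the differential operators $\Delta_\alpha=(1+T)^\alpha\partial_T^\alpha/\alpha!$. They satisfy
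$$
\Delta_\alpha(1+T)^x=\binom{x}{\alpha}(1+T)^x,\qquad\Delta_\alpha T^\gamma=\binom{\gamma}{\alpha}(1+T)^\alpha T^{\gamma-\alpha}.
$$
The second identity shows that $v_w(\Delta_\alpha f)\geq v_w(f)-w\cdot\alpha$. We claim that
\begin{equation}\label{star}
f*h=\sum_{\alpha,\beta}P_{\alpha\beta}\,\Delta_\alpha(f)\,\Delta_\beta(h).
\end{equation}
The term of index $(\alpha,\beta)$ has valuation at least $v_w(f)+v_w(h)+\eta_{\alpha\beta}$. So by (\ref{eta}) the right side defines a continuous bilinear map $A_w\times A_w\to A_w$. For $f=(1+T)^x$ and $h=(1+T)^y$ with $x,y\in\N_0^d$, its value is $(1+T)^{x+y+R(x,y)}$, which is the transform of $\psi(x)\psi(y)$. These elements span $K[T]$, which is dense in $D^\dagger(G,K)$ and in $A_w$. Hence (\ref{star}) holds on $D^\dagger(G,K)$ and defines an associative unital product on $A_w$. This proves (1).

For (2), put $f=m$ in (\ref{star}). The terms with $\alpha=0$ add up to $mh$. Any other term has valuation at least
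$$
v_w(m)+v_w(h)+\eta_{\alpha\beta}+v\Big(\binom{\gamma}{\alpha}\Big).
$$
By (\ref{eta}) this is large enough, except for the finitely many pairs with $\eta_{\alpha\beta}<1$. For $\alpha\neq0$, the polynomial $\alpha!\binom{\gamma}{\alpha}\in\Z[\gamma]$ has no constant term, so $v\big(\binom{\gamma}{\alpha}\big)\geq v(q)-v(\alpha!)$. A large $q$ therefore takes care of the remaining pairs. The argument for $h*m$ is symmetric.
\end{proof}

Below, $A_w$ is always regarded as an algebra under $*$. If $w\leq w'$ are good, the inclusion $A_w\subset A_{w'}$ is a homomorphism, since (\ref{star}) defines both products.

\subsection{Division}

Fix good vectors $w\leq w'$, possibly equal. They are rational, so the finite values of $v_w$ and $v_{w'}$ lie in $\frac1N\Z$ for some $N\geq1$. A nonzero $f\in A_w$ has finitely many terms $cT^\alpha$ with $v_w(cT^\alpha)=v_w(f)$. Among them, the one whose exponent is lexicographically largest is the \emph{leading term} $\lt(f)$, and we call this exponent $\alpha(f)$. The \emph{\'ecart} of $f$ is
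$$
e(f)=v_{w'}(\lt(f))-v_{w'}(f)\in\tfrac1N\N_0.
$$

\begin{lem}\label{division}
Every nonzero left ideal $I\subset A_w$ contains nonzero elements $f_1,\ldots,f_r$ such that each $f\in I$ can be written as
$$
f=\sum_{j=1}^ra_j*f_j,\qquad a_j\in A_w,\qquad v_{w'}(a_j)\geq v_{w'}(f)-v_{w'}(f_j).
$$
\end{lem}

\begin{proof}
Choose $q$ such that Proposition \ref{product}(2) holds for both $w$ and $w'$. By Dickson's lemma, a subset of $\N_0^{d+1}$ has only finitely many minimal elements. Apply this to the points $(\alpha(f),Ne(f))$ with $0\neq f\in I$, separately for each of the $q^d$ classes of $\alpha(f)$ modulo $q$. We obtain nonzero $f_1,\ldots,f_r\in I$ such that for every nonzero $f\in I$ there is a $j$ with
$$
\alpha(f)-\alpha(f_j)\in q\N_0^d,\qquad e(f_j)\leq e(f).
$$
Given $f$ and such a $j$, form the monomial $m=\lt(f)/\lt(f_j)$ and the remainder $f^+=f-m*f_j\in I$. Then
\begin{equation}\label{step}
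\begin{aligned}
v_w(m)+v_w(f_j)&=v_w(f),\\
v_{w'}(m)+v_{w'}(f_j)&=v_{w'}(\lt(f))-e(f_j)\geq v_{w'}(f).
\end{aligned}
\end{equation}
Proposition \ref{product}(2) for $w'$ and the second line give $v_{w'}(f^+)\geq v_{w'}(f)$. Proposition \ref{product}(2) for $w$ shows that $m*f_j$ has the same leading term as $mf_j$, namely $\lt(f)$. So either $v_w(f^+)>v_w(f)$, or these are equal and $\alpha(f^+)$ is lexicographically smaller than $\alpha(f)$.

Repeat the step with $f^+$ in place of $f$, and so on, stopping if the remainder is zero. The lexicographic order is a well-order, so the second alternative cannot occur infinitely many times in a row. Since $v_w$ takes values in $\frac1N\Z$, the remainders tend to zero in $A_w$, and by the first line of (\ref{step}) so do the monomials $m$. Let $a_j\in A_w$ be the sum of the monomials used with $f_j$. Then $f=\sum a_j*f_j$. Every remainder has $v_{w'}\geq v_{w'}(f)$, so the second line of (\ref{step}) gives the bound on $v_{w'}(a_j)$.
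\end{proof}

\subsection{Flatness}

\begin{proof}[Proof of Theorem \ref{two}(2)]
By Propositions \ref{transform} and \ref{product}, $D^\dagger(G,K)$ is the inverse limit of the Banach algebras $A_w$ along a decreasing sequence of good vectors tending to $\kappa$, and it is dense in each of them. Lemma \ref{division} with $w'=w$ shows that $A_w$ is left Noetherian for every good $w$.

It remains to see that $A_{w'}$ is a flat right $A_w$-module for good $w\leq w'$. This means that $A_{w'}\otimes_{A_w}I\to A_{w'}$ is injective for every nonzero left ideal $I\subset A_w$. Take $f_1,\ldots,f_r$ from Lemma \ref{division}, and put
$$
\phi:A_{w'}^r\longrightarrow A_{w'},\quad\phi(a)=\sum_ja_j*f_j,\qquad M=A_w^r\cap\ker\phi.
$$
Then $I\simeq A_w^r/M$, so $A_{w'}\otimes_{A_w}I\simeq A_{w'}^r/A_{w'}M$. We must show that $\ker\phi\subset A_{w'}M$.

Let $a\in\ker\phi$, and choose $a^{(n)}\in A_w^r$ converging to $a$ in $A_{w'}^r$. The elements $\phi(a^{(n)})$ lie in $I$ and tend to zero for $v_{w'}$. By Lemma \ref{division}, $\phi(a^{(n)})=\phi(c^{(n)})$ for some $c^{(n)}\in A_w^r$ which also tend to zero for $v_{w'}$. So $a$ is the limit of the elements $a^{(n)}-c^{(n)}\in M$. Since $A_{w'}$ is left Noetherian, $A_{w'}M$ is closed by (d), and hence contains $a$.

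Proposition \ref{product} is symmetric in the two factors, so the same arguments apply to right ideals.
\end{proof}

\subsection{Examples}

\begin{exmp}
Suppose all $\omega(g_i)$ equal $\omega_0$, as for a uniform group with its usual $p$-valuation. Every constant rational vector $w$ with $\kappa<w<\omega_0$ is good: take $t$ slightly larger than $(w-\kappa)/(\omega_0-\kappa)$. So the Fr\'echet-Stein structure found above is realized by the algebras $D_s(G,K)$ with $s^{\omega_0}\in p^{\Q}$ and $\frac1p<s<\theta^{1/\omega_0}$. It is the same as the one in \cite{LSS23}.
\end{exmp}

\begin{exmp}
For large $p$, the pro-$p$ Iwahori subgroups considered in \cite{LS23} carry saturated $p$-valuations. Their overconvergent distribution algebras are therefore Fr\'echet-Stein. The case of $\mathrm{GL}_2$ over an unramified extension of $\Q_p$ is the one singled out in \cite{LSS23}, with a view to base change.
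\end{exmp}

\begin{thebibliography}{CVV22}

\bibitem[Ami64]{Ami64} Y. Amice, \textit{Interpolation $p$-adique}. Bull. Soc. Math. France 92 (1964), 117--180.

\bibitem[CVV19]{CVV19} X. Caruso, T. Vaccon, and T. Verron, \textit{Gr\"obner bases over Tate algebras}. Proceedings of ISSAC 2019. arXiv:1901.09574.

\bibitem[CVV22]{CVV22} X. Caruso, T. Vaccon, and T. Verron, \textit{On polynomial ideals and overconvergence in Tate algebras}. Proceedings of ISSAC 2022, 489--497. arXiv:2202.07509.

\bibitem[Em17]{Em17} M. Emerton, \textit{Locally analytic vectors in representations of locally $p$-adic analytic groups}. Mem. Amer. Math. Soc. 248 (2017), no. 1175.

\bibitem[Ful69]{Ful69} W. Fulton, \textit{A note on weakly complete algebras}. Bull. Amer. Math. Soc. 75 (1969), 591--593.

\bibitem[Gut83]{Gut83} S. Gutt, \textit{An explicit $*$-product on the cotangent bundle of a Lie group}. Lett. Math. Phys. 7 (1983), 249--258.

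\bibitem[Laz65]{Laz65} M. Lazard, \textit{Groupes analytiques $p$-adiques}. Publ. Math. IH\'ES 26 (1965).

\bibitem[LS23]{LS23} A. Lahiri and C. Sorensen, \textit{Rigid vectors in $p$-adic principal series representations}. Israel J. Math. (2023).

\bibitem[LSS23]{LSS23} A. Lahiri, C. Sorensen, and M. Strauch, \textit{Dagger groups and $p$-adic distribution algebras}. arXiv:2312.00227 (2023).

\bibitem[Mor82]{Mor82} F. Mora, \textit{An algorithm to compute the equations of tangent cones}. Computer algebra (Marseille, 1982), Lecture Notes in Comput. Sci. 144, Springer, 1982, 158--165.

\bibitem[Sch02]{Sch02} P. Schneider, \textit{Nonarchimedean functional analysis}. Springer Monographs in Mathematics, Springer, 2002.

\bibitem[Sch11]{Sch11} P. Schneider, \textit{$p$-Adic Lie groups}. Grundlehren Math. Wiss. 344, Springer, 2011.

\bibitem[ST03]{ST03} P. Schneider and J. Teitelbaum, \textit{Algebras of $p$-adic distributions and admissible representations}. Invent. Math. 153 (2003), 145--196.

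\end{thebibliography}

\end{document}
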